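\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremastar}{Theorem A*}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Onto Interpolation and the Weak Simple Condition]{A Short Proof of Onto Interpolation in the Dirichlet Space under the Weak Simple Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that a separated sequence satisfying the weak simple condition is onto interpolating for the Dirichlet space. This contains the two theorems of Arcozzi, Rochberg and Sawyer, who assumed in addition that the sequence has finite measure or is tree-like. Their theorem for the discrete model is also proved, in a few lines.
\end{abstract}
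\maketitle
\tableofcontents

\section{Overview}

This section gives the background, states the results, and compares our argument with the earlier ones.

\subsection{Interpolating Sequences for the Hardy and Dirichlet Spaces}

Let $H$ be a Hilbert space of holomorphic functions on the unit disk $\D$, with reproducing kernels $k_z$. For a sequence $Z\subset\D$, let $\mu_Z$ be the measure giving mass $\|k_z\|^{-2}$ to each $z\in Z$. The sequence is \emph{onto interpolating} if every element of $\ell^2(\mu_Z)$ is the restriction of a function in $H$. It is \emph{interpolating} if, in addition, all such restrictions belong to $\ell^2(\mu_Z)$. For the Hardy space the two notions agree, by the work of Carleson \cite{C} and Shapiro and Shields \cite{SS}.

Our subject is the Dirichlet space $B_2$, with norm and kernels
\[
\Big\|\sum_{n\ge0}c_nz^n\Big\|^2=|c_0|^2+\sum_{n\ge1}n|c_n|^2,
\qquad k_w(z)=1+\log\frac1{1-\bar wz}.
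\]
Write $\beta$ for the hyperbolic distance. We call $Z$ \emph{separated} if for some $c>0$
\begin{equation}
\beta(z,w)\ge c\,(1+\beta(0,w)),\qquad z,w\in Z,\ z\ne w. \tag{Sep}\label{sep}
\end{equation}
This is the usual geometric form of the requirement that the angles between the kernels be bounded below. Bishop \cite{Bi} and Marshall and Sundberg \cite{MS} showed that $Z$ is interpolating for $B_2$ exactly when it is separated and $\mu_Z$ is a Carleson measure for $B_2$; see also B\"oe \cite{Bo}. Bishop found that the onto interpolating sequences form a strictly larger class, and asked whether they all have finite measure.

\subsection{Onto Interpolating Sequences and the Weak Simple Condition}

Let $\T$ be a tree with root $o$ whose vertices are points of $\D$. Write $\alpha\le\gamma$ if $\alpha$ lies on the path from $o$ to $\gamma$, and let $d(\gamma)$ be the number of vertices on that path. The \emph{shadow} of $\alpha$ is $S(\alpha)=\{\gamma\in\T:\gamma\ge\alpha\}$. We call $\T$ a \emph{Bergman tree} if adjacent vertices are at bounded hyperbolic distance, hyperbolic disks of radius one contain boundedly many vertices, and for some $0<q<1$
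\begin{equation}
1-|\gamma|\le Cq^{\,d(\gamma)-d(\alpha)}(1-|\alpha|),\qquad\gamma\ge\alpha. \tag{Tree}\label{tree}
\end{equation}
The trees of \cite{ARS2,ARS} have these properties. The model is the \emph{dyadic tree}, in which the dyadic interval $J\subset[0,1)$ with midpoint $x$ is represented by $(1-|J|)e^{2\pi ix}$ and is joined to its two halves. As in \cite{ARS}, we take $Z$ to be a set of vertices of a Bergman tree.

A point $\gamma\in Z$ is \emph{visible} from $\alpha\in\T$ if $\gamma\ge\alpha$ and no point of $Z$ lies strictly between $\alpha$ and $\gamma$. The \emph{weak simple condition} is
\begin{equation}
\mu_Z\{\gamma\in Z:\gamma\text{ is visible from }\alpha\}\le\frac{C}{d(\alpha)},\qquad\alpha\in\T. \tag{WeakSimp}\label{ws}
\end{equation}
Bishop had obtained onto interpolation from separation and the stronger condition $\mu_Z(S(\alpha))\le C/d(\alpha)$. Arcozzi, Rochberg and Sawyer improved this as follows.

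\begin{theorem}[{\cite[Theorems A and B]{ARS}}]\label{old}
Let $Z$ satisfy \eqref{sep} and \eqref{ws}. Then $Z$ is onto interpolating for $B_2$ provided that either \textup{(A)} $\mu_Z$ is finite, or \textup{(B)} $Z$ is tree-like.
\end{theorem}

Here \emph{tree-like} means that, for a suitable $b<1$, if $z,w\in Z$, $|w|\ge|z|$ and $\big|w-z/|z|\big|\le(1-|z|^2)^b$, then $w$ lies in the tent of $z$. The tent is the convex hull of $z$ and the boundary arc of length $2\pi(1-|z|)$ centered at $z/|z|$. Part (B) gave a negative answer to Bishop's question.

We prove both parts by one argument, which needs neither extra hypothesis.

\begin{theoremastar}
Every sequence satisfying \eqref{sep} and \eqref{ws} is onto interpolating for $B_2$.
\end{theoremastar}

\subsection{The Earlier Proofs and the Present One}

In \cite{ARS} the interpolating function is a sum $\sum a_n\varphi_n$ of B\"oe's functions, which are holomorphic cutoffs defined by an integral operator. For part (A) the coefficients are controlled by a long induction on the entries of a triangular matrix, followed by a two weight Hardy inequality on trees. Part (B) has a separate proof, based on differences and Schur's test. See also \cite[Chapter 8]{ARSW}.

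Chalmoukis \cite{Ch} later characterized the onto interpolating sequences of finite measure by condenser capacities, and deduced a generalization of part (A). That route uses potential theory and a quantitative form of Bishop's theorem that it suffices to interpolate, with uniform bounds, data supported at one point. Chalmoukis, Dayan and Hartz \cite{CDH} extended Bishop's theorem to complete Pick spaces, using the solution of the Kadison--Singer problem.

We use none of these results. Our cutoff $\varphi_n$ is a multiple of the difference of two reproducing kernels, so norm estimates reduce to evaluating a logarithm. The coefficients are controlled by a maximum principle: up to a small error, adding the term $a_m\varphi_m$ replaces the value of the partial sum by a convex combination of that value and the $m$th datum. The resulting maximum is estimated by interchanging two sums.

Several ingredients come from earlier work. The enlarged regions $V_n$ and Lemma \ref{lsep} go back to \cite{MS}, and interpolation by sums of logarithmic cutoffs is the method of \cite{Bo}. From \cite{ARS} we take the ideas behind Lemma \ref{lws}, namely applying \eqref{ws} at the scale of $V_n$ and summing by generations. A convex combination also appears there, in the recursion for the rows of the matrix. The simplification comes from the explicit cutoffs and from applying convexity directly to the values of the partial sums.

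\subsection{Tree Interpolation and Tree Capacities}

For a function $f$ on $\T$, let $\mathcal E(f)$ be the sum of $|f(\gamma)-f(\gamma')|^2$ over all edges $\{\gamma,\gamma'\}$. The space $B_2(\T)$ has norm $(|f(o)|^2+\mathcal E(f))^{1/2}$. A set $Z\subset\T$ is onto interpolating for it if every $\xi$ with $\sum_{\alpha\in Z}|\xi(\alpha)|^2/d(\alpha)<\infty$ extends to a function in $B_2(\T)$. We keep the lettering of \cite{ARS} for the third theorem of that paper.

\begin{theoremc}[\cite{ARS}]
A set $Z\subset\T$ is onto interpolating for $B_2(\T)$ exactly when
\begin{equation}
\inf\{\mathcal E(f):f(\alpha)=1,\ f=0\text{ on }Z\setminus\{\alpha\}\}\le\frac C{d(\alpha)},\qquad\alpha\in Z. \tag{TreeCap}\label{cap}
\end{equation}
\end{theoremc}

\subsection{Contents}

Section \ref{main} is a self-contained proof of Theorem A*. Section \ref{relations} gives an example outside the scope of Theorem \ref{old} and comments on the span of B\"oe's functions. Section \ref{discrete} proves Theorem C.

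\section{Theorem A*}\label{main}

Constants, including those implied by $O(\cdot)$ and $\approx$, may depend on $\T$ and $Z$, but not on indices or data. Finite sets are interpolated by polynomials, so we assume that $Z$ is infinite.

\subsection{Preliminary Reductions}

We need two facts about the tree. For some $K\ge2$:
\begin{enumerate}
\item[(T1)] $d(\alpha)\approx\log\frac e{1-|\alpha|}$ and $\operatorname{diam}S(\alpha)\le K(1-|\alpha|)$ for all $\alpha\in\T$.
\item[(T2)] If $z\in\D$ and $1-|z|\le h\le1$, the vertices within Euclidean distance $h$ of $z$ are covered by at most $K$ shadows $S(\alpha)$, each with $1-|\alpha|\approx h$ and diameter at most $Kh$.
\end{enumerate}
Both parts of (T1) follow from \eqref{tree} and the bound on the edges, the second by summing a geometric series. For (T2), replace each vertex $\gamma$ in question by the first $\alpha$ on the path from $o$ to $\gamma$ with $1-|\alpha|\le2h$. These $\alpha$ satisfy $1-|\alpha|\approx h$ and $|\alpha-z|\le Ch$. They lie in a set of bounded hyperbolic diameter, so there are boundedly many of them.

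Next, we may discard finitely many points of $Z$. When a point $v$ is removed, any point newly visible from $\alpha$ was visible from $v$, and $v>\alpha$. So the constant in \eqref{ws} at most doubles. To restore $v$, suppose $Z'=Z\setminus\{v\}$ is onto interpolating. Interpolate the indicator of some $u\in Z'$ and multiply by $z-u$; this gives a nonzero $g\in B_2$ vanishing on $Z'$. After dividing by a power of $z-v$ we have $g(v)\ne0$, and multiples of $g$ adjust the value at $v$.

List $Z=\{z_n\}_{n\ge1}$ in order of nondecreasing modulus. Fix $\eps$ with $0<6\eps<\min(c,1)$, where $c$ is the constant in \eqref{sep}, and put
\[
\delta_n=1-|z_n|,\qquad \mu_n=\frac1{\log(1/\delta_n)},\qquad
V_n=\{z\in\D:|z-z_n|\le\delta_n^{1-2\eps}\}.
\]
Recall that $\sinh^2\frac12\beta(z,w)=|z-w|^2/\big((1-|z|^2)(1-|w|^2)\big)$. By \eqref{sep}, $\beta(z_m,z_n)\ge c\log(1/\delta_n)$ for $m\neq n$. Hence, after discarding finitely many points,
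\begin{equation}\label{basic}
K\delta_n^{\eps}<1\quad\text{for all }n,\qquad
|z_m-z_n|^2\ge4\delta_m\delta_n^{1-6\eps}\quad\text{for }m<n.
\end{equation}
In particular $S(z_n)\subset V_n$, $\mu_n<1$, and $\mu_n\approx\mu_Z(\{z_n\})\approx1/d(z_n)$. We write $\|a\|_\mu^2=\sum|a_n|^2\mu_n$.

\subsection{The Geometry of the Sequence}

\begin{lemma}\label{lsep}
Let $m<n$, and put $\theta=(1-6\eps)/(1-4\eps)<1$.
\begin{enumerate}
\item[(a)] $\operatorname{dist}(z_m,V_n)\ge\delta_n^{1-3\eps}$.
\item[(b)] If $V_m$ meets $V_n$, then $\mu_n\le\theta\mu_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta_m\ge\delta_n$, \eqref{basic} gives $|z_m-z_n|\ge2\delta_n^{1-3\eps}$, and (a) follows. In (b) we have $|z_m-z_n|\le2\delta_m^{1-2\eps}$, so \eqref{basic} gives $\delta_n^{1-6\eps}\le\delta_m^{1-4\eps}$. Now take logarithms.
\end{proof}

Let $z_{p(n)}$ be the last point of $Z$ strictly before $z_n$ on the path from $o$ to $z_n$. If there is none, set $p(n)=0$, with the convention $\delta_0=1$. When $p(n)\ge1$ we have $z_n\in S(z_{p(n)})\subset V_{p(n)}$, so $p(n)<n$ by Lemma \ref{lsep}(a). Define
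\[
P_n=\{m\ge1:\ p(n)\le m\le n,\ z_n\in V_m\}.
\]
This set contains $n$, and it contains $p(n)$ if $p(n)\geq1$. Its elements index the data that will control the $n$th coefficient.

\begin{lemma}\label{lws}
\textup{(a)} For every $m\geq1$, $\ \sum_{n:\,m\in P_n}\mu_n\le C\mu_m$.

\textup{(b)} For every $\sigma>0$, $\ \sum_n\mu_n\delta_{p(n)}^\sigma<\infty$ and $\sum_n\delta_n^\sigma<\infty$.
\end{lemma}

\begin{proof}
(a) The points $z_n$ with $n=m$ or $p(n)=m$ are visible from $z_m$, so they contribute at most $C\mu_m$. The others have $z_n\in V_m$ and $p(n)<m$. Cover the vertices in $V_m$ by at most $K$ shadows $S(\alpha)$ as in (T2). These have $1/d(\alpha)\approx\mu_m$ and diameter at most $K\delta_m^{1-2\eps}<\delta_m^{1-3\eps}$. By Lemma \ref{lsep}(a), such a shadow containing $z_n$ contains no $z_j$ with $j<m$. Since $p(n)<m$, the point $z_n$ is visible from $\alpha$. Apply \eqref{ws} at each $\alpha$.

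(b) Divide the indices into generations $G_0=\{n:p(n)=0\}$ and $G_{g+1}=\{n:p(n)\in G_g\}$. Applying \eqref{ws} at $o$ and at the points of $Z$ gives $\sum_{n\in G_g}\mu_n\le C^{g+1}$. By Lemma \ref{lsep}(b), $\log(1/\delta_n)\ge\theta^{-g}$ for $n\in G_g$. Therefore
\[
\sum_n\mu_n\delta_{p(n)}^\sigma\le C+\sum_{g\ge0}C^{g+2}\exp(-\sigma\theta^{-g})<\infty .
\]
The second assertion follows because $\delta_n^{2\sigma}\le C_\sigma\mu_n\delta_{p(n)}^\sigma$.
\end{proof}

For a sequence $a$ supported in $n\ge M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{A}
A:=\sum_n|a_n|\delta_n^{\eps/2}\le\tau_M\|a\|_\mu,
\qquad\text{where }\tau_M^2=\sum_{n\ge M}\frac{\delta_n^\eps}{\mu_n}.
\end{equation}
By Lemma \ref{lws}(b), $\tau_M$ is finite and tends to $0$ as $M\to\infty$.

\subsection{The Building Blocks}

Let $w_n=(1-\delta_n^{1-\eps})z_n/|z_n|$, a point of $V_n$, and define
\[
\varphi_n(z)=\frac{\mu_n}{\eps}\big(k_{z_n}(z)-k_{w_n}(z)\big)
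=\frac{\mu_n}\eps\log\frac{1-\bar w_nz}{1-\bar z_nz}.
\]

\begin{lemma}\label{lblock}
The functions $\varphi_n$ have the following properties.
\begin{enumerate}
\item[(a)] For each $z\in\D$ there is $t\in[0,1]$ with $\varphi_n(z)=t+O(\mu_n)$. If $z\in S(z_n)$ we may take $t=1$.
\item[(b)] If $z\in\D\setminus V_n$, then $|\varphi_n(z)|\le C\delta_n^\eps$.
\item[(c)] If $m<n$ and $z\in V_n$, then $|\varphi_m(z)-\varphi_m(z_n)|\le C\delta_n^\eps$.
\item[(d)] $\|\sum a_n\varphi_n\|\le C\|a\|_\mu$ for every finitely supported $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=(1-\bar w_nz)/(1-\bar z_nz)$, so that $\varphi_n(z)=\log R/\log(\delta_n^{-\eps})$. The numerator and denominator of $R$ have real parts at least $\delta_n^{1-\eps}$ and $\delta_n$ respectively, and they differ by at most $\delta_n^{1-\eps}-\delta_n$. Hence
\[
\tfrac12\le|R|\le\delta_n^{-\eps},\qquad|\arg R|<\pi .
\]
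If $z\in S(z_n)$, then $|1-\bar z_nz|\le(K+2)\delta_n$ by (T1), so $|R|\ge\delta_n^{-\eps}/(K+2)$. This proves (a).

If $z\notin V_n$, then $|1-\bar z_nz|\ge|z-z_n|>\delta_n^{1-2\eps}$. Thus $|R-1|\le\delta_n^\eps\le\frac12$, which gives (b).

Since $|1-\bar w_mz|\ge\frac12|1-\bar z_mz|\geq\frac12|z-z_m|$, we have $|\varphi_m'(z)|\le C/|z-z_m|$. For $m<n$, Lemma \ref{lsep}(a) bounds this by $C\delta_n^{3\eps-1}$ on the convex set $V_n$. Multiplying by the radius $\delta_n^{1-2\eps}$ gives (c).

Finally, the reproducing property gives
\[
\langle\varphi_m,\varphi_n\rangle=\frac{\mu_n}\eps\big(\varphi_m(z_n)-\varphi_m(w_n)\big).
\]
For $m=n$ this is $O(\mu_n)$ by (a). For $m<n$ its modulus is at most $C\delta_n^\eps\le C(\delta_m\delta_n)^{\eps/2}$ by (c). So $\|\sum a_n\varphi_n\|^2\le C\|a\|_\mu^2+CA^2$, and (d) follows from \eqref{A}.
\end{proof}

\subsection{The Sufficiency Proof}

It remains to bound the coefficients of a sum of building blocks by its values on $Z$.

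\begin{lemma}\label{lmain}
There are $M$ and $C$ such that, for all $N\ge M$ and all $f=\sum_{n=M}^Na_n\varphi_n$,
\[
\sum_{n=M}^N|a_n|^2\mu_n\le C\sum_{n=M}^N|f(z_n)|^2\mu_n .
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $M$ or $N$. Put $\xi_n=f(z_n)$ for $M\le n\le N$, and $a_n=\xi_n=0$ for all other $n$. With $A$ as in \eqref{A}, let
\[
f_m=\sum_{j\le m}a_j\varphi_j,\qquad e_m=\mu_m|a_m|+A\delta_m^{\eps/2}.
\]
We first claim that for $1\le m\le N$,
\begin{equation}\label{coef}
a_m=\xi_m-f_{m-1}(z)+O(e_m),\qquad z\in V_m .
\end{equation}
This is trivial if $m<M$. Otherwise $\xi_m-f_{m-1}(z)-a_m$ equals
\[
\sum_{j<m}a_j\big(\varphi_j(z_m)-\varphi_j(z)\big)+a_m\big(\varphi_m(z_m)-1\big)+\sum_{j>m}a_j\varphi_j(z_m).
\]
The middle term is $O(\mu_m|a_m|)$ by Lemma \ref{lblock}(a). Apply Lemma \ref{lblock}(c) in the first sum, and Lemma \ref{lblock}(b) in the second, where $z_m\notin V_j$ by Lemma \ref{lsep}(a). In both sums the factor multiplying $a_j$ has modulus at most $C\min(\delta_j,\delta_m)^\eps\le C(\delta_j\delta_m)^{\eps/2}$. This proves \eqref{coef}.

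Now $f_m=f_{m-1}+a_m\varphi_m$. By \eqref{coef} and Lemma \ref{lblock}(a),(b),
\begin{equation}\label{step}
f_m(z)=
\begin{cases}
(1-t)f_{m-1}(z)+t\,\xi_m+O(e_m), & z\in V_m,\\[2pt]
f_{m-1}(z)+O(A\delta_m^{\eps/2}), & z\notin V_m,
\end{cases}
\end{equation}
where $t=t(m,z)\in[0,1]$, and $t=1$ if $z\in S(z_m)$.

Fix $n\le N$, write $p=p(n)$, and let $D$ be the closed disk about $0$ of radius $\max_{m\in P_n}|\xi_m|$. We follow $f_m(z_n)$ as $m$ runs from $p$ to $n-1$. If $p=0$ it starts at $0\in D$. If $p\ge1$, then $z_n\in S(z_p)$, so by \eqref{step} it starts within $Ce_p$ of $\xi_p\in D$. Since $D$ is convex, each later step increases the distance to $D$ by at most the error term in \eqref{step}. Adding the errors, and using \eqref{coef} with $m=n$ and $z=z_n$, we get
\begin{equation}\label{max}
|a_n|\le2\max_{m\in P_n}|\xi_m|+C\sum_{m\in P_n}\mu_m|a_m|+CA\sum_{m\ge p}\delta_m^{\eps/2}.
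\end{equation}

The sets $V_m$, $m\in P_n$, all contain $z_n$, so the corresponding $\mu_m$ decrease geometrically by Lemma \ref{lsep}(b). As $a_m=0$ for $m<M$, the first sum in \eqref{max} is at most $C\mu_M\max_{m\in P_n}|a_m|$. The second is at most $\delta_p^{\eps/4}\sum_{m\geq0}\delta_m^{\eps/4}\le C\delta_p^{\eps/4}$ by Lemma \ref{lws}(b). Hence
\[
|a_n|^2\le C\sum_{m\in P_n}\big(|\xi_m|^2+\mu_M^2|a_m|^2\big)+CA^2\delta_{p(n)}^{\eps/2}.
\]
Multiply by $\mu_n$, sum over $n\leq N$, and interchange the sums. Lemma \ref{lws} and \eqref{A} give
\[
\|a\|_\mu^2\le C\|\xi\|_\mu^2+C(\mu_M^2+\tau_M^2)\|a\|_\mu^2 .
\]
Choose $M$ so large that $C(\mu_M^2+\tau_M^2)\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem A*]
Let $\|\xi\|_\mu<\infty$, and take $M$ from Lemma \ref{lmain}. For each $N\ge M$, that lemma shows that the square matrix $(\varphi_m(z_n))_{M\le m,n\le N}$ is injective, hence invertible. So some $F_N=\sum_{m=M}^Na_m\varphi_m$ has $F_N(z_n)=\xi_n$ for $M\le n\le N$. By Lemmas \ref{lblock}(d) and \ref{lmain}, $\|F_N\|\le C\|\xi\|_\mu$. A subsequence converges weakly to some $F\in B_2$, and $F(z_n)=\xi_n$ for all $n\ge M$. Thus $\{z_n\}_{n\ge M}$ is onto interpolating. Restoring the finitely many omitted points completes the proof.
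\end{proof}

\section{Relations Between Conditions}\label{relations}

\subsection{An Example Covered by Theorem A* but not Theorem \ref{old}}

This variant of the Cantor construction in \cite[Section 4]{ARS} also recovers the answer to Bishop's question. Work in the dyadic tree and put $\ell_g=2^{-2^g}$. For $g\ge2$, let $Z_g$ consist of the $2^{g-2}$ vertices representing the intervals
\[
[x,x+\ell_g),\qquad x=\sum_{2\le j<g}2b_j\ell_j,\quad b_j\in\{0,1\},
\]
and let $Z=\bigcup_g Z_g$. Each point of $Z_g$ has mass comparable to $2^{-g}$, so $\mu_Z$ is infinite.

Distinct points of $Z_g$ are at distance at least $\ell_{g-1}=\ell_g^{1/2}$. Points of $Z_j$ and $Z_g$ with $j<g$ are at distance at least $\ell_j/2$. In both cases $\sinh^2\frac12\beta(z,w)\ge\ell_g^{-1/2}/16$, and \eqref{sep} follows.

Let $\alpha$ represent the interval $I$, and consider a point of $Z_g$ visible from $\alpha$. Its digits $b_j$ with $\ell_j\ge|I|$ are determined by $I$, because two values of $x$ that first differ in digit $j$ are more than $\ell_j$ apart. Its other digits equal $1$, since $b_j=0$ would put it in the shadow of a point of $Z_j$ lying strictly beyond $\alpha$. So at most one point of each $Z_g$ is visible, and none unless $\ell_g\le|I|$. Summing a geometric series gives \eqref{ws}.

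By Theorem A*, $Z$ is onto interpolating. It is not tree-like: appending the digit $b_g=1$ to $z\in Z_g$ gives a point of $Z_{g+1}$ within $C\ell_g$ of $z/|z|$ but outside the tent of $z$.

\subsection{Interpolation in the B\"oe Space}

These two comments are not needed for the theorems above. In \cite{ARS}, after finitely many points are discarded, the interpolating functions are found in the closed span of B\"oe's functions. Our argument gives this too. It uses the $\varphi_n$ only through Lemma \ref{lblock}, and any positive power of $\delta_n$ would serve in (b) and (c). B\"oe's functions, with cutoff exponents chosen in $(1-2\eps,1)$, have those four properties by the estimates recorded in \cite[Sections 2 and 7]{ARS}.

Theorem 4 of \cite{ARS} also states a converse: for finite $\mu_Z$, interpolation from that span forces \eqref{ws}. We do not prove this, and it can fail at vertices $\alpha\notin Z$. For $k\ge k_0$, let $\alpha_k$ represent $[2^{-k},2^{-k}+2^{-4^k})$, and place in $S(\alpha_k)$ a cluster of $8^k$ equally spaced vertices with $1-|z|=2^{-16^k}$. The cluster is visible from $\alpha_k$ and has mass comparable to $2^{-k}$, while $d(\alpha_k)\approx4^k$. So the union $Z$ of the clusters has finite measure and violates \eqref{ws}. On the other hand, each $z\in Z$ is at distance $(1-|z|)^{o(1)}$ from the rest of $Z$. Thus $Z$ is separated, and B\"oe's function for $z$ equals $1$ at $z$ and is $O(\mu_Z(\{z\}))$ elsewhere on $Z$. The map from coefficients to values then differs from the identity of $\ell^2(\mu_Z)$ by at most $C\mu_Z(\D)$ in norm, so it is invertible when $k_0$ is large.

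\section{Tree Interpolation and Theorem C}\label{discrete}

The proof in \cite{ARS} constructs nearly extremal functions with disjoint supports and adds them. Disjointness is unnecessary if one takes a supremum instead, as in the classical proof that capacity is subadditive.

\begin{proof}[Proof of Theorem C]
If $Z$ is onto interpolating, the linear map sending data to the extension of least norm is bounded, by the closed graph theorem. Applying it to the indicator of $\alpha$ gives \eqref{cap}.

Conversely, assume \eqref{cap}. Taking real parts, choose real functions $f_\alpha$, equal to $1$ at $\alpha$ and to $0$ on $Z\setminus\{\alpha\}$, with $\mathcal E(f_\alpha)\le2C/d(\alpha)$. By linearity it suffices to extend data $\xi\ge0$. Put
\[
f=\sup_{\alpha\in Z}\xi(\alpha)f_\alpha .
\]
Then $f=\xi$ on $Z$. For adjacent vertices $\gamma,\gamma'$,
\[
f(\gamma)\le f(\gamma')+\Big(\sum_{\alpha\in Z}\xi(\alpha)^2|f_\alpha(\gamma)-f_\alpha(\gamma')|^2\Big)^{1/2},
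\]
and the sum is finite. Since $\T$ is connected, $f$ is finite everywhere. Using this inequality in both directions and summing over the edges,
\[
\mathcal E(f)\le\sum_{\alpha\in Z}\xi(\alpha)^2\mathcal E(f_\alpha)\le2C\sum_{\alpha\in Z}\frac{\xi(\alpha)^2}{d(\alpha)}<\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{ARSW}

\bibitem[ARS06]{ARS2} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Carleson measures and interpolating sequences for Besov spaces on complex balls}, Mem. Amer. Math. Soc. \textbf{182} (2006), no. 859.

\bibitem[ARS16]{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Onto interpolating sequences for the Dirichlet space}, arXiv:1605.02730.

\bibitem[ARSW]{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. Wick, \emph{The Dirichlet Space and Related Function Spaces}, Math. Surveys Monogr. 239, Amer. Math. Soc., 2019.

\bibitem[Bi]{Bi} C. J. Bishop, \emph{Interpolating sequences for the Dirichlet space and its multipliers}, preprint, 1994.

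\bibitem[Bo]{Bo} B. B\"oe, \emph{Interpolating sequences for Besov spaces}, J. Funct. Anal. \textbf{192} (2002), 319--341.

\bibitem[C]{C} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem[Ch]{Ch} N. Chalmoukis, \emph{Onto interpolation for the Dirichlet space and for $H_1(\D)$}, Adv. Math. \textbf{381} (2021); arXiv:1807.08193.

\bibitem[CDH]{CDH} N. Chalmoukis, A. Dayan and M. Hartz, \emph{Simply interpolating sequences in complete Pick spaces}, arXiv:2306.13602.

\bibitem[MS]{MS} D. E. Marshall and C. Sundberg, \emph{Interpolating sequences for the multipliers of the Dirichlet space}, preprint, 1994.

\bibitem[SS]{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. \textbf{83} (1961), 513--532.

\end{thebibliography}
\end{document}
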